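\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\sIn}{\sigma_{\mathrm{in}}}
\newcommand{\sOut}{\sigma_{\mathrm{out}}}

\title{Between $1.7156^n$ and $1.92^n$ for Minimal Connected Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S$ of vertices of a graph is a \emph{connected dominating set} if it induces a connected subgraph and all remaining vertices are adjacent to $S$. It is \emph{minimal} if it contains no other such set. We prove that a graph on $n$ vertices has at most $2\cdot 1.92^n$ minimal connected dominating sets, and that they can be listed in time $1.92^n\cdot n^{\Oh(1)}$ and polynomial space. We also prove that for every large $n$ some graph on $n$ vertices has at least $1.7156^n$ of them. The best previous bounds were $\Oh(1.9896^n)$ and $\Omega(1.489^n)$.
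\end{abstract}

\section{Introduction}

An \emph{enumeration} algorithm receives a graph and lists all vertex subsets with a prescribed property. When its running time is measured in the number $n$ of vertices, the algorithmic question is tied to an extremal one: how many such subsets can there be? A fast algorithm bounds this number from above, while a graph with many solutions shows that no algorithm can be much faster. For maximal independent sets the two sides meet at $3^{n/3}$, by the theorem of Moon and Moser~\cite{MM}.

For most other properties a gap remains. Upper bounds usually come from branching algorithms analyzed with \emph{Measure\&Conquer}, where the progress of the algorithm is recorded by weights on the vertices; see the book~\cite{FK}. In this way Fomin et al.~\cite{FGPS} bounded the number of minimal dominating sets by $\Oh(1.7159^n)$. The best known examples for that problem have $15^{n/6}\approx 1.5704^n$ solutions.

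Minimal \emph{connected} dominating sets are harder to handle, because a vertex may be needed only to join two distant parts of the solution. Golovach et al.~\cite{GHK} gave graphs with $3^{(n-2)/3}$ such sets, and asked for an upper bound $\Oh(c^n)$ with $c<2$. Lokshtanov, Pilipczuk and Saurabh~\cite{LPS} proved the first one, namely $\Oh(2^{(1-\eps)n})$ for some $\eps>10^{-50}$, together with a corresponding algorithm. Abu-Khzam, Fernau, Gras, Liedloff and Mann~\cite{AFGLM} improved the bound and the running time to $\Oh(1.9896^n)$, which means $\eps\approx 0.0075$. They also raised the lower bound to $\Omega(36^{n/9})$, where $36^{1/9}\approx 1.489$; see also~\cite{AK}. To our knowledge, neither bound has been improved since. Finding one connected dominating set of minimum size is a different problem with faster algorithms, for which we refer to~\cite{FGK,Gaspers}.

\subparagraph*{Our results.} We improve both bounds.

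\begin{theorem}\label{thm:upper}
Every graph on $n$ vertices has at most $2\cdot 1.92^n$ minimal connected dominating sets. Moreover, a deterministic algorithm lists them, each exactly once, in time $1.92^n\cdot n^{\Oh(1)}$ and polynomial space.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ there is a graph on $n$ vertices with at least $1.7156^n$ minimal connected dominating sets.
\end{theorem}

Thus the theorem of~\cite{LPS} holds with $\eps=0.0588$ and fails with $\eps=0.2213$. We do not determine the optimal base of the exponent, but the interval known to contain it shrinks from $[1.489,\,1.9896]$ to $[1.7156,\,1.92]$. Note that the lower end is now within $0.0003$ of the best known \emph{upper} bound for ordinary minimal dominating sets. All numerical estimates in the proofs can be checked by hand.

For Theorem~\ref{thm:upper} we grow a connected part of the solution from a root, and give a vertex a smaller weight once it is dominated. This framework goes back to the algorithms of Fomin, Grandoni and Kratsch~\cite{FGK} and Fernau et al.~\cite{FKK} for the optimization problem. Suppose that a vertex $v$ next to the current part would dominate $d$ new vertices, its \emph{children}. If $d\geq 3$, then taking $v$ makes so much progress that we can afford to branch on $v$. If $d=2$, the same branching gives nothing better than $2^n$.

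The new ingredient is to \emph{postpone} such a vertex. We take $v$ right away only together with one of its children. In all remaining solutions $v$ is either absent or not needed for connectivity, and we treat these two possibilities in a single branch. When the growth stops, every vertex that is still undominated picks a postponed neighbor, and by minimality these picks determine the solution. The picks are paid for by the weights of the undominated vertices, which have not been spent. Each postponement makes the children heavier, so ordinary branching becomes affordable again before any of them collects more than three postponed neighbors.

The examples in~\cite{GHK,AFGLM} are assembled from copies of a small gadget. For Theorem~\ref{thm:lower} we use instead the line graph of a random $4$-regular multigraph $H$. Solutions then come from subtrees of $H$ that meet all edges and cannot be shortened at any leaf. We estimate the expected number of these subtrees by adapting the first moment computation for spanning trees of random regular graphs, due to McKay~\cite{McKay} and Greenhill, Kwan and Wind~\cite{GKW}.

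\section{Preliminaries}

Graphs are finite and simple, except for the auxiliary multigraphs in Section~\ref{sec:lower}. We write $N(v)$ for the set of neighbors of a vertex $v$. For a vertex set $A$, the set $N[A]$ consists of $A$ and all neighbors of its vertices, and $N(A)=N[A]\setminus A$. We call $A$ \emph{connected} if the induced subgraph $G[A]$ is nonempty and connected. Empty products are equal to $1$.

A \emph{solution} is a minimal connected dominating set of the graph $G$ under consideration. Every superset of a connected dominating set is again one. Hence a connected dominating set is a solution if and only if no single vertex can be removed from it, and this can be tested in polynomial time. We need the following standard consequence of minimality.

\begin{lemma}\label{lem:child}
Let $S$ be a solution and let $I\subseteq S$ be connected. Then every vertex $v\in S\cap N(I)$ has a neighbor outside $N[I]$.
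\end{lemma}
\begin{proof}
Suppose that $N(v)\subseteq N[I]$. Then everything dominated by $v$ is dominated by $I$, so $S\setminus\{v\}$ is a dominating set. Each component of $G[S\setminus\{v\}]$ contains a neighbor of $v$. This neighbor lies in $I$ or is adjacent to $I$, so the component meets $I$. As $I$ is connected, there is only one component. This contradicts the minimality of $S$.
\end{proof}

For the lower bound we use the degree version of Cayley's formula; see~\cite{Moon}.

\begin{theorem}\label{thm:cayley}
Let $X$ be a set of size $m\geq 2$ and let $(d_x)_{x\in X}$ be positive integers with $\sum_x(d_x-1)=m-2$. There are exactly $(m-2)!/\prod_x(d_x-1)!$ trees on $X$ in which each $x$ has degree $d_x$.
\end{theorem}

We write $(2m-1)!!=(2m)!/(2^m m!)$ for the number of perfect matchings on $2m$ points.

\section{The search tree}\label{sec:tree}

In this section we set up the algorithm and reduce Theorem~\ref{thm:upper} to two lemmas, one for the leaves of the search tree and one for its internal nodes. Fix a graph $G$ on $n$ vertices.

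Consider a triple $\sigma=(I,O,P)$ of disjoint vertex sets (for \emph{in}, \emph{out} and \emph{postponed}), where $I$ is connected and $O\cup P\subseteq N(I)$. The remaining vertices form the \emph{frontier} $F$ and the set $W$ of \emph{undominated} vertices:
\[
F=N(I)\setminus(O\cup P),\qquad W=V(G)\setminus N[I].
\]
The \emph{children} of a vertex $v\in F$ are the elements of $C(v)=N(v)\cap W$. The \emph{load} of a vertex $u\in W$ is $\ell(u)=|N(u)\cap P|$. We call $\sigma$ a \emph{state} if all loads are at most $3$, and a state is \emph{terminal} if $F=\emptyset$. A solution $S$ \emph{agrees} with $\sigma$ if
\begin{itemize}
\item $I\subseteq S$ and $O\cap S=\emptyset$, and
\item there is no edge between $S\cap P$ and $S\cap W$.
\end{itemize}
So a postponed vertex may or may not belong to $S$, but $S$ does not grow through it into $W$.

We measure states using the constants
\[
a=1.72,\qquad (w_0,w_1,w_2,w_3)=(1.92,\ 2.03,\ 2.22,\ 3),\qquad \mu=0.893.
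\]
The ratios $y_j=a/w_j$ decrease with $j$ and satisfy
\begin{equation}\label{eq:y}
y_0<0.896,\qquad y_1<0.848,\qquad y_2<0.775,\qquad y_3<0.574.
\end{equation}
A frontier vertex is \emph{light} if it has no children, or if it has exactly one child and this child has load at most $1$. A state is \emph{light} if it has a light frontier vertex. Define
\[
\Phi(\sigma)=a^{|F|}\prod_{u\in W}w_{\ell(u)},
\qquad
\Psi(\sigma)=\begin{cases}\mu\cdot\Phi(\sigma)&\text{if $\sigma$ is light,}\\ \Phi(\sigma)&\text{otherwise.}\end{cases}
\]
In particular $\Psi\leq\Phi$, and for a terminal state we have $\Psi=\Phi\geq 1$.

A \emph{branching} of $\sigma$ is a nonempty list of states, called \emph{successors}, each with a larger value of $|I|+|O|+|P|$ than $\sigma$. It comes with a polynomial-time rule that sends every solution agreeing with $\sigma$ to one successor with which it also agrees. The following two lemmas are proved in Section~\ref{sec:postpone}.

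\begin{lemma}\label{lem:terminal}
At most $\Psi(\sigma)$ solutions agree with a terminal state $\sigma$. They can be listed without repetition in time $\Psi(\sigma)\cdot n^{\Oh(1)}$ and polynomial space.
\end{lemma}

\begin{lemma}\label{lem:branch}
Given a state $\sigma$ that is not terminal, one can compute in polynomial time a branching of $\sigma$ whose successors $\sigma'$ satisfy $\sum_{\sigma'}\Psi(\sigma')\leq\Psi(\sigma)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Lemmas~\ref{lem:terminal} and~\ref{lem:branch}]
Let $z$ be a vertex of minimum degree $\delta$, and let $R=\{z\}\cup N(z)$. Every solution contains some $r\in R$, and then it agrees with the state $\rho_r=(\{r\},\emptyset,\emptyset)$. Since $r$ has degree at least $\delta$, we have $\Psi(\rho_r)\leq 1.92^{n-1}y_0^{\delta}$. Over nonnegative integers $\delta$, the expression $(\delta+1)\cdot 0.896^{\delta}$ is largest at $\delta=8$, where it is less than $3.74$. Therefore
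\[
\sum_{r\in R}\Psi(\rho_r)\leq 3.74\cdot 1.92^{n-1}\leq 2\cdot 1.92^n.
\]

Starting from each $\rho_r$, apply Lemma~\ref{lem:branch} recursively. This gives search trees of depth at most $n$ whose leaves are terminal states. The sum of $\Psi$ over all leaves is at most $2\cdot 1.92^n$, and every solution agrees with some leaf. Lemma~\ref{lem:terminal} now gives the bound on the number of solutions.

As each leaf has $\Psi\geq 1$, the trees have $1.92^n\cdot n^{\Oh(1)}$ nodes in total. We traverse them depth-first and apply Lemma~\ref{lem:terminal} at each leaf, which takes the claimed time and space. To avoid repetitions, fix an order on $V(G)$. When a solution $S$ is found, take the first $r\in R\cap S$ and follow the rules of the branchings from $\rho_r$ down to a leaf. We output $S$ only if this is the current leaf.
\end{proof}

\section{Postponing vertices}\label{sec:postpone}

We begin with terminal states, where the postponed decisions are finally made.

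\begin{proof}[Proof of Lemma~\ref{lem:terminal}]
Let $S$ agree with the terminal state $\sigma=(I,O,P)$. As $F=\emptyset$, we have $S\subseteq I\cup P\cup W$. No vertex of $S\cap W$ has a neighbor in $I$, by the definition of $W$, or in $S\cap P$, because $S$ agrees with $\sigma$. Since $S$ is connected and contains $I$, it follows that $S\cap W=\emptyset$.

Consequently, each $u\in W$ has a neighbor in $S\cap P$; let $g(u)$ be the first one in a fixed order of $V(G)$. The set $I\cup g(W)$ is dominating, and it is connected because $P\subseteq N(I)$. It is contained in $S$, so by minimality $S=I\cup g(W)$. Thus $S$ is determined by a function that picks for each $u\in W$ a neighbor in $P$. Since $j\leq w_j$ for all $j\in\{0,1,2,3\}$, the number of such functions is
\[
\prod_{u\in W}\ell(u)\leq\prod_{u\in W}w_{\ell(u)}=\Psi(\sigma).
\]
To list the solutions, go through all these functions $g$. Output $S=I\cup g(W)$ if it is a solution agreeing with $\sigma$ and each $g(u)$ is the first neighbor of $u$ in $S$.
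\end{proof}

We now describe two ways of branching on a frontier vertex $v$ of a state $\sigma=(I,O,P)$. For $A\subseteq W$, put
\[
y(A)=\prod_{u\in A}y_{\ell(u)}.
\]
This is the factor by which $\Phi$ changes when $A$ moves from $W$ to the frontier.

\subparagraph*{Deciding $v$.} The successors are
\[
\sOut=(I,\,O\cup\{v\},\,P)\qquad\text{and}\qquad\sIn=(I\cup\{v\},\,O,\,P),
\]
where $\sIn$ is omitted if $v$ has no children. A solution is sent to $\sIn$ if it contains $v$, and to $\sOut$ otherwise.

\subparagraph*{Postponing $v$.} This is allowed when the children $u_1,\ldots,u_d$ of $v$ all have load at most $2$. Let $D_i=(N(u_i)\cap W)\setminus C(v)$, which is the set of children of $u_i$ in the state $\sIn$. The successors are
\[
\sigma_0=(I,\,O,\,P\cup\{v\})\qquad\text{and}\qquad
\sigma_i=(I\cup\{v,u_i\},\,O\cup\{u_1,\ldots,u_{i-1}\},\,P)\quad\text{for }1\leq i\leq d,
\]
where $\sigma_i$ is omitted if $D_i=\emptyset$. A solution $S$ that contains $v$ and some child of $v$ is sent to $\sigma_i$, for the least $i$ with $u_i\in S$. Every other solution is sent to $\sigma_0$.

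\begin{lemma}\label{lem:rules}
Deciding $v$ and postponing $v$ are branchings of $\sigma$. For $1\leq i\leq d$ we have
\begin{align*}
\frac{\Phi(\sOut)}{\Phi(\sigma)}&=\frac1a, &
\frac{\Phi(\sIn)}{\Phi(\sigma)}&=\frac{y(C(v))}{a},\\
\frac{\Phi(\sigma_0)}{\Phi(\sigma)}&=\frac1a\prod_{u\in C(v)}\frac{w_{\ell(u)+1}}{w_{\ell(u)}}, &
\frac{\Phi(\sigma_i)}{\Phi(\sigma)}&=\frac{y(C(v))\cdot y(D_i)}{a^{i+1}}.
\end{align*}
\end{lemma}
\begin{proof}
Loads change only in $\sigma_0$, where the load of each child of $v$ grows by one. Hence all successors are states.

Let $S$ agree with $\sigma$. It is never sent to an omitted successor. Indeed, by Lemma~\ref{lem:child} applied to $I$, if $v\in S$ then $C(v)\neq\emptyset$. By the same lemma applied to $I\cup\{v\}$, if $v,u_i\in S$ then $D_i\neq\emptyset$. The successor to which $S$ is sent satisfies the first condition of agreement by construction. In all successors except $\sigma_0$ the set $P$ is unchanged and $W$ can only shrink, so the second condition persists. If $S$ is sent to $\sigma_0$, then $v\notin S$ or $v$ has no neighbor in $S\cap W$, so the second condition holds there as well.

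In every successor $v$ leaves the frontier, which contributes the factor $1/a$. In $\sIn$ the set $C(v)$ moves from $W$ to the frontier. The state $\sigma_i$ arises from $\sIn$ by removing $u_1,\ldots,u_i$ from the frontier and moving $D_i$ from $W$ to the frontier. Together with the change of loads in $\sigma_0$, this gives the four formulas.
\end{proof}

It remains to choose the right branching. We first show that a light vertex saves the factor $\mu$.

\begin{lemma}\label{lem:light}
Lemma~\ref{lem:branch} holds when $\sigma$ is light.
\end{lemma}
\begin{proof}
Let $v$ be a light vertex. As $\Psi\leq\Phi$, it suffices to find a branching for which the sum of $\Phi$ over the successors is at most $\mu\Phi(\sigma)$. If $v$ has no children, we decide $v$. The only successor is $\sOut$, and $1/a<\mu$.

Otherwise $v$ has a single child, of load $j\in\{0,1\}$, and we postpone $v$. If $\sigma_1$ is not omitted, then $D_1\neq\emptyset$ and so $y(D_1)\leq y_0$. By Lemma~\ref{lem:rules}, the sum of $\Phi$ over the successors, divided by $\Phi(\sigma)$, is at most
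\[
\frac{w_{j+1}}{aw_j}+\frac{y_jy_0}{a^2}=\frac{w_{j+1}+y_0}{aw_j}.
\]
For $j=0$ this is less than $2.926/3.3024<0.887$, and for $j=1$ it is less than $3.116/3.4916<0.893$.
\end{proof}

In the remaining situation we decide a vertex whenever its children are numerous or heavy, or one of them becomes light. If none of this happens, then taking any child dominates a substantial set $D_i$, and this pays for postponing.

\begin{lemma}\label{lem:heavy}
Lemma~\ref{lem:branch} holds when $\sigma$ is not light.
\end{lemma}
\begin{proof}
Now $\Psi(\sigma)=\Phi(\sigma)$. Put $\theta=0.803$; by~\eqref{eq:y} both $y_0^2$ and $y_2$ are less than $\theta$. A frontier vertex that is not light has at least two children, or a child of load at least $2$. Hence, in any state,
\begin{equation}\label{eq:theta}
y(C(x))\leq\theta\qquad\text{for every frontier vertex $x$ that is not light.}
\end{equation}
Pick any $v\in F$. We distinguish three cases.

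\smallskip
\emph{Case 1: $y(C(v))\leq 0.72$.} We decide $v$. Then $\Phi(\sOut)+\Phi(\sIn)\leq\frac{1+0.72}{a}\Phi(\sigma)=\Phi(\sigma)$.

\smallskip
\emph{Case 2: $y(C(v))>0.72$ and $\sIn$ is light.} We again decide $v$. By~\eqref{eq:theta},
\[
\Psi(\sOut)+\Psi(\sIn)\leq\frac{1+\mu\theta}{a}\,\Phi(\sigma)<\frac{1.718}{1.72}\,\Phi(\sigma).
\]

\smallskip
\emph{Case 3: $y(C(v))>0.72$ and $\sIn$ is not light.} By~\eqref{eq:y}, each of the numbers
\[
y_0^3<0.7194,\qquad y_1^2<0.7192,\qquad y_0y_2<0.695,\qquad y_3<0.574
\]
is below $0.72$. Since $v$ is not light, only three possibilities are left: $v$ has one child, of load $2$; or two children, of loads $0$ and $0$; or two children, of loads $0$ and $1$. In each of them we may postpone $v$, and we do so.

Every child $u_i$ is a frontier vertex of $\sIn$ and is not light there. Its loads in $\sIn$ are computed from the same set $P$, so~\eqref{eq:theta} applied in $\sIn$ gives $y(D_i)\leq\theta$. By Lemma~\ref{lem:rules}, the sum of $\Phi$ over the successors, divided by $\Phi(\sigma)$, is at most
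\[
\frac{w_{j+1}+\theta}{aw_j}
\qquad\text{or}\qquad
\frac{w_{j+1}w_{k+1}+(a+1)\theta}{aw_jw_k},
\]
for one child of load $j$ or two children of loads $j$ and $k$, respectively. We have $(a+1)\theta=2.18416$, and the three possibilities give the following values.
\[
\begin{array}{c|l|l}
\text{loads}&\text{numerator}&\text{denominator}\\ \hline
2&3+0.803=3.803&1.72\cdot 2.22=3.8184\\
0,\,0&2.03\cdot 2.03+2.18416=6.30506&1.72\cdot 1.92\cdot 1.92=6.340608\\
0,\,1&2.03\cdot 2.22+2.18416=6.69076&1.72\cdot 1.92\cdot 2.03=6.703872
\end{array}
\]
In every row the ratio is less than $1$.
\end{proof}

All the case distinctions above can be made in polynomial time. So Lemmas~\ref{lem:light} and~\ref{lem:heavy} establish Lemma~\ref{lem:branch}, and Theorem~\ref{thm:upper} is proved.

\section{Line graphs of random regular graphs}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Let $H$ be a multigraph, possibly with loops. Its \emph{line graph} $L(H)$ is the simple graph on $E(H)$ in which two distinct edges are adjacent if they have a common endpoint. Call a subtree $T$ of $H$ with at least three vertices \emph{tight} if
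\begin{itemize}
\item every edge of $H$ has an endpoint in $V(T)$, and
\item every leaf of $T$ has a neighbor in $H$ outside $V(T)$.
\end{itemize}
The argument has two parts: tight trees give solutions in $L(H)$, and a suitable $H$ has many tight trees. The first part is a known observation about connected edge dominating sets (compare~\cite{KW}), and we include its short proof.

\begin{lemma}\label{lem:tight}
If $T$ is a tight tree in $H$, then $E(T)$ is a minimal connected dominating set of $L(H)$.
\end{lemma}
\begin{proof}
The set $E(T)$ is connected in $L(H)$, and it is dominating by the first condition. Let $e\in E(T)$. If neither endpoint of $e$ is a leaf, then both components of $T-e$ contain an edge, so $E(T)\setminus\{e\}$ is disconnected in $L(H)$. If an endpoint $x$ of $e$ is a leaf, let $f$ be an edge joining $x$ to a vertex outside $V(T)$. The only edge of $T$ that shares an endpoint with $f$ is $e$, so $E(T)\setminus\{e\}$ does not dominate $f$.
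\end{proof}

\begin{lemma}\label{lem:moment}
For every integer $t\geq 2$ there is a $4$-regular multigraph with $150t$ edges and at least $\Lambda^t\cdot t^{-\Oh(1)}$ tight trees, where
\[
\Lambda=\frac{3^{178}\cdot 7^{98}}{2^{321}\cdot 5^{10}\cdot 13^{26}}.
\]
\end{lemma}
\begin{proof}
We use the pairing model of Bollob\'as~\cite{Bol}. Take $75t$ labeled vertices, each with four labeled half-edges. Each of the $(300t-1)!!$ perfect matchings of the half-edges, called \emph{pairings}, defines a $4$-regular multigraph whose edges are the $150t$ pairs. We construct a pairing together with a tight tree in five steps.
\begin{enumerate}
\item Choose a set $Z$ of $10t$ vertices, and let $X$ be the set of the other $65t$ vertices.
\item Choose numbers $s_x\in\{1,2,3\}$ for $x\in X$, using the values $1$, $2$ and $3$ exactly $32t+1$, $26t$ and $7t-1$ times, respectively. Then $\sum_x s_x=105t-2$.
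\item Choose integers $0\leq o_x\leq s_x$ with $\sum_x o_x=40t$, and put $d_x=s_x-o_x+1$. Then $d_x\geq 1$, $d_x+o_x\leq 4$, and $\sum_x(d_x-1)=|X|-2$.
\item Choose a tree $T$ on $X$ with degrees $d_x$. At each $x\in X$, assign distinct half-edges to the $d_x$ edges of $T$ incident with $x$, and mark $o_x$ of the other half-edges. Pair the two half-edges assigned to each edge of $T$.
\item Pair the $40t$ marked half-edges with the $40t$ half-edges of $Z$. There remain $260t-2(65t-1)-40t=90t+2$ half-edges, all at vertices of $X$; pair them arbitrarily.
\end{enumerate}
In the resulting multigraph every edge has an endpoint in $X=V(T)$. A leaf $x$ of $T$ has $d_x=1$, hence $o_x=s_x\geq 1$, so it has a neighbor in $Z$. Thus $T$ is tight. The pairing and the set of pairs forming $T$ determine all the choices made, so different choices give different outcomes.

Let us count the choices. Steps 1 and 2 can be done in
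\[
\frac{(75t)!}{(10t)!\,(32t+1)!\,(26t)!\,(7t-1)!}
\]
ways. By Theorem~\ref{thm:cayley}, the number of choices in step 4 is
\[
(65t-2)!\prod_{x\in X}\frac{4!}{(d_x-1)!\;o_x!\;(4-d_x-o_x)!}
=(65t-2)!\prod_{x\in X}4\binom{3}{s_x}\binom{s_x}{o_x}.
\]
Here $\prod_x\binom{3}{s_x}=3^{58t+1}$. By Vandermonde's identity, the sum of $\prod_x\binom{s_x}{o_x}$ over all choices in step 3 is $\binom{105t-2}{40t}$. Step 5 can be done in $(40t)!\,(90t+1)!!$ ways. Finally, $(65t-2)!\binom{105t-2}{40t}(40t)!=(105t-2)!$. Therefore the average number of tight trees over all pairings is at least
\begin{equation}\label{eq:average}
\frac{(75t)!\,(105t-2)!\,(90t+1)!!\cdot 4^{65t}\cdot 3^{58t+1}}{(10t)!\,(32t+1)!\,(26t)!\,(7t-1)!\,(300t-1)!!}.
\end{equation}

By Stirling's formula, for fixed $k$ and up to factors polynomial in $t$, we may replace $(kt+\Oh(1))!$ by $(kt/e)^{kt}$ and $(2kt\pm1)!!$ by $(2kt/e)^{kt}$. The powers of $t/e$ in~\eqref{eq:average} cancel, because $75+105+45=10+32+26+7+150$. What remains is the $t$-th power of
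\[
\frac{75^{75}\cdot 105^{105}\cdot 90^{45}\cdot 4^{65}\cdot 3^{58}}{10^{10}\cdot 32^{32}\cdot 26^{26}\cdot 7^{7}\cdot 300^{150}}
=\frac{2^{175}\cdot 3^{328}\cdot 5^{300}\cdot 7^{105}}{2^{496}\cdot 3^{150}\cdot 5^{310}\cdot 7^{7}\cdot 13^{26}}=\Lambda.
\]
Some pairing has at least the average number of tight trees.
\end{proof}

It remains to evaluate $\Lambda$ and to cover all values of $n$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $n=150t+p$ with $0\leq p<150$, and take the multigraph given by Lemma~\ref{lem:moment}. Add $p$ parallel copies of one of its edges and call the result $H$. All tight trees stay tight, and $L(H)$ has $n$ vertices. Distinct trees have distinct edge sets, so by Lemma~\ref{lem:tight} the graph $L(H)$ has at least $\Lambda^{n/150}\cdot n^{-\Oh(1)}$ minimal connected dominating sets.

We have $\ln 3>1.098612$ and $\ln 7>1.945910$, while $\ln 2<0.693148$, $\ln 5<1.609438$ and $\ln 13<2.564950$. Hence
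\[
\ln\Lambda>386.2521-305.2836=80.9685>80.965>150\ln 1.7156.
\]
So $\Lambda^{1/150}>1.7156$, and the polynomial factor is absorbed when $n$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F.~N. Abu-Khzam. A note on the maximum number of minimal connected dominating sets in a graph. arXiv:2111.06026, 2021.

\bibitem{AFGLM} F.~N. Abu-Khzam, H.~Fernau, B.~Gras, M.~Liedloff, and K.~Mann. Enumerating minimal connected dominating sets. In \emph{ESA 2022}, LIPIcs 244, article 1, 2022. arXiv:2205.00086.

\bibitem{Bol} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.}, 1:311--316, 1980.

\bibitem{FKK} H.~Fernau, J.~Kneis, D.~Kratsch, A.~Langer, M.~Liedloff, D.~Raible, and P.~Rossmanith. An exact algorithm for the Maximum Leaf Spanning Tree problem. \emph{Theoret. Comput. Sci.}, 412:6290--6302, 2011.

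\bibitem{FGK} F.~V. Fomin, F.~Grandoni, and D.~Kratsch. Solving connected dominating set faster than $2^n$. \emph{Algorithmica}, 52:153--166, 2008.

\bibitem{FGPS} F.~V. Fomin, F.~Grandoni, A.~V. Pyatkin, and A.~A. Stepanov. Combinatorial bounds via measure and conquer: Bounding minimal dominating sets and applications. \emph{ACM Trans. Algorithms}, 5(1), article 9, 2008.

\bibitem{FK} F.~V. Fomin and D.~Kratsch. \emph{Exact Exponential Algorithms}. Springer, 2010.

\bibitem{Gaspers} S.~Gaspers. Monotone local search with sample-dependent running times. arXiv:2611.01774, 2026.

\bibitem{GHK} P.~A. Golovach, P.~Heggernes, and D.~Kratsch. Enumerating minimal connected dominating sets in graphs of bounded chordality. \emph{Theoret. Comput. Sci.}, 630:63--75, 2016.

\bibitem{GKW} C.~Greenhill, M.~Kwan, and D.~Wind. On the number of spanning trees in random regular graphs. \emph{Electron. J. Combin.}, 21(1), 2014. arXiv:1309.6710.

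\bibitem{KW} K.~Kurita and K.~Wasa. An approximation algorithm for $K$-best enumeration of minimal connected edge dominating sets with cardinality constraints. arXiv:2201.08647, 2022.

\bibitem{LPS} D.~Lokshtanov, Mi.~Pilipczuk, and S.~Saurabh. Below all subsets for Minimal Connected Dominating Set. \emph{SIAM J. Discrete Math.}, 32(3):2332--2345, 2018. arXiv:1611.00840.

\bibitem{McKay} B.~D. McKay. Spanning trees in random regular graphs. In \emph{Proceedings of the Third Caribbean Conference on Combinatorics and Computing}, pages 139--143, 1981.

\bibitem{Moon} J.~W. Moon. \emph{Counting Labelled Trees}. Canadian Mathematical Congress, 1970.

\bibitem{MM} J.~W. Moon and L.~Moser. On cliques in graphs. \emph{Israel J. Math.}, 3:23--28, 1965.

\end{thebibliography}

\end{document}
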